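\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ee}{\mathbf e}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varpi}
\newcommand{\bO}{\bar\Omega}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sQ}{\mathsf Q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}

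\begin{document}

\begin{center}
{\Large\bf Twisted Elliptic Quantum Groups and Modular Duality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\g$ be a simple Lie algebra with a diagram automorphism $\sigma$ of order $r$. We prove that the face type elliptic $R$-matrices of the twisted algebra $U_q(\g^{(r)})$ at modulus $\tau$ are gauge equivalent to those obtained from the untwisted algebra $U_{q'}(\g^{(1)})$ by the twistor attached to $\sigma$ at modulus $-1/\tau$. Thus two different quantum affine algebras are the limits of one elliptic quantum group at two cusps. The proof rests on a uniqueness theorem for elliptic solutions of the dynamical Yang--Baxter equation. It follows that, in every affine type, the $R$-matrices of the fundamental modules can be written with entries that are meromorphic Jacobi forms. In particular they are elliptic in the deformation parameter.
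\end{abstract}

\section{Introduction}

Face type elliptic quantum groups \cite{Fe} are known for general affine Lie algebras in two forms. One is the current algebra $U_{q,p}$ of \cite{JKOS2}, which Farghly, Konno and Oshima \cite{FKO} defined over formal power series in the nome $p$. The other is the quasi-Hopf deformation of the quantum affine algebra by a twistor \cite{ABRR,JKOS}, again a series in $p$. Its $R$-matrices are the connection matrices of the $q$-KZ equation \cite{FR,Ko}. Both forms describe a neighbourhood of the cusp $p=0$.

The lattice models, however, become critical at $p\to1$. This is where the coset $W$-algebras discussed in \cite{FKO} are expected to describe them. One passes from $p=0$ to $p=1$ by the modular transformation $\tau\mapsto-1/\tau$. This is a computation when the Boltzmann weights are given by theta functions, as they are for certain small modules \cite{JMO,Ku,KS,WNS}. For untwisted simply laced types, theta function expressions also come from elliptic stable envelopes \cite{AO}. The algebraic constructions themselves show no modular symmetry, since the transformation changes $q$ as well as $p$.

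In this paper we determine the action of $SL(2,\Z)$ on the face type elliptic $R$-matrices of all affine types. For twisted types it changes the underlying algebra. Let $\sigma$ be a diagram automorphism of order $r$ of a simple Lie algebra $\g$. It gives two families of solutions of the dynamical Yang--Baxter equation:
\begin{itemize}
\item $\bR^{\tw}$, from $U_q(\g^{(r)})$ and the usual twistor;
\item $\bR^{\un}$, from $U_q(\g^{(1)})$ and the twistor modified by $\sigma$ \cite{ESS,ESV}.
\end{itemize}
Their classical counterparts were computed in \cite{FP} and \cite{ES}. Our main result, Theorem \ref{main}, gives the gauge equivalence
\[
\bR^{\tw}(u,\la,\eta;\tau)\ \sim\ \bR^{\un}\Bigl(\frac u\tau,\frac\la\tau,\frac\eta\tau;-\frac1\tau\Bigr)
\]
for generic $(\eta,\tau)$, up to an explicit exponential factor. Here $u$, $\la$ and $\eta$ are the spectral, dynamical and deformation parameters. The equivalence holds for all fundamental modules, and for all simple modules whose Drinfeld polynomials have their roots in the usual $q$-lattice (Theorem \ref{simple}). For instance, the critical limit of the face model of $E_6^{(2)}$ or $D_4^{(3)}$ is a trigonometric model of the untwisted algebra $E_6^{(1)}$ or $D_4^{(1)}$. Hernandez \cite{He2} showed that the twisted and untwisted algebras have isomorphic Grothendieck rings; our result relates their $R$-matrices. We also obtain the covariance of each family under a congruence subgroup, and bases in which all entries are Jacobi forms (Theorem \ref{jacobi}).

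We do not compute the $R$-matrices. We show instead that they are characterized by their quasi-periodicity, their $2\times2$ blocks, a quantum determinant relation and an irreducibility condition (Theorem \ref{unique}). These conditions refer to a pair of lattices $\La'\subset\La$ but not to a basis, and this yields the duality. The proof uses matrix elements $A_i,B_i,C_i$ of the $L$-operators as in \cite{GKLO}, and a highest weight argument of the kind used for elliptic currents in \cite{GTL}. It then forces a triangular intertwiner to be the identity. Related uses of triangularity and of Liouville's theorem appear in \cite{GTLW} and \cite{Ok}. Restricted models, where $\eta$ is a torsion point, are not treated here.

Section 2 constructs the two families. Section 3 introduces elliptic systems and proves the uniqueness theorem. Section 4 shows that both families are elliptic systems, and Section 5 derives the duality and its consequences. The facts we use about quantum affine algebras are collected in Appendix A.

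\section{Elliptic $R$-matrices}

\subsection{Notation}

Let $\g$ have simple roots $\tilde\al_i$ and fundamental weights $\tilde\vp_i$ $(i\in\tilde I)$. We set $d_i=(\tilde\al_i,\tilde\al_i)/2$, normalized by $\min d_i=1$, and $a_{ij}=(\tilde\al_i,\tilde\al_j)/d_i$. Let $\sigma$ be a diagram automorphism of order $r\in\{1,2,3\}$. Choose a connected set $I\subset\tilde I$ of orbit representatives, and let $r_i$ be the size of the orbit of $i$.

Let $\h$ be the space of $\sigma$-invariant weights and $\mu\mapsto\bar\mu$ the orthogonal projection onto it. For $i\in I$ let $\al_i,\vp_i$ be the projections of $\tilde\al_i,\tilde\vp_i$. Put $P=\sum\Z\vp_i$ and $Q_+=\sum\Z_{\ge0}\al_i$. Then $(\vp_i,\al_j)=\delta_{ij}d_i/r_i$.

We write $\ee(x)=e^{2\pi\sqrt{-1}x}$. Let $u,\eta\in\C$, $\la\in\h$, $\mathrm{Im}\,\tau>0$, and set $\eta_i=d_i\eta$ and $\La=\Z+\Z\tau$. We treat two cases together. They coincide when $r=1$.
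\[
\begin{array}{c|ccccc}
&U&q&z&p&\La'\\ \hline
\tw&U_q(\g^{(r)})&\ee(\eta/2r)&\ee(u/r)&\ee(\tau/r)&\Z r+\Z\tau\\
\un&U_q(\g^{(1)})&\ee(\eta/2)&\ee(u)&\ee(\tau)&\Z+\Z r\tau
\end{array}
\]
All modules have level $0$. The module $V(u)$ is $V$ twisted by $e_0\mapsto ze_0$, $f_0\mapsto z^{-1}f_0$.

In the case $\un$, $\sigma$ acts on $U$ by permuting the Drinfeld generators. We denote by $\sigma V$ the space $V$ with the twisted action, in which a vector of weight $\mu$ has weight $\sigma\mu$. In the case $\tw$, the weights lie in $P$, the invariant form of $U$ is $r(\ ,\ )$, and we let $\sigma$ act trivially on $U$ and its modules.

Let $V_i$ $(i\in I)$ be the fundamental modules, with highest vectors $v_i$, and put $w_i=f_iv_i$. For the remaining nodes we set $V_{\sigma^ki}=\sigma^kV_i$ in the case $\un$, and $V_{\sigma^ki}=V_i(k)$ in the case $\tw$. Let
\[
\cN_i=\Bigl\{(j,s)\ \Big|\ j\in\tilde I,\ a_{ji}<0,\ s=\tfrac{1+a_{ji}}2,\tfrac{3+a_{ji}}2,\dots,-\tfrac{1+a_{ji}}2\Bigr\}.
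\]

Let $\cK$ be the class of subquotients $V$ of tensor products of modules $V_j(a)$ which have a weight of multiplicity one above all their other weights. A vector $v_V$ of this weight is the \emph{top} of $V$, and $\vp_V$ is its projected weight. The \emph{depth} of a vector of weight $\mu$ is $\vp_V-\bar\mu\in Q_+$. We write $h^{(a)}$ for the projected weight in the $a$-th tensor factor.

For $V,W\in\cK$ let $R_{VW}(u)$ be the universal $R$-matrix on $V(u)\otimes W$, normalized to fix $v_V\otimes v_W$. It is rational in $z$, and $R_{21}R_{12}=1$. Here and below $Y_{ab}$ is taken at the difference $u_a-u_b$ of the spectral parameters.

Put $X(\mu,\nu)=((\sigma-1)\mu,\nu)/4$ if $r=2$, and $X(\mu,\nu)=((\sigma-1)\mu,\nu)/3$ if $r=3$. We take $X=0$ if $r=1$ or in the case $\tw$. Then
\begin{equation}\label{X}
(\sigma\mu,\nu)+X(\sigma\mu,\nu)=X(\mu,\nu)+(\bar\mu,\bar\nu).
\end{equation}
Let $\Omega,\bO,\Gamma$ act on $V_\mu\otimes W_\nu$ by $\ee(\frac\eta2(\mu,\nu))$, $\ee(\frac\eta2(\bar\mu,\bar\nu))$, $\ee(\frac\eta2X(\mu,\nu))$ respectively, each divided by its value on the top.

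If $Y\in\End(V\otimes W)$ changes the weight in $V$ by $\nu$, the \emph{degree} of $z^nY$ is the height of $n\delta+\nu$. Thus $R=\Omega+(\text{terms of positive degree})$. For a family $Y=(Y_{VW})$ set
\[
(\varphi_1Y)_{VW}(u)=\ee((\la,h^{(1)}))\,Y_{\sigma V,W}(u+\tau)\,\ee(-(\la,h^{(1)})),
\]
and define $\varphi_a$ in the same way for the $a$-th factor of any tensor product. We have $\varphi_1\varphi_2R=R$.

The pair $(\eta,\tau)$ is taken \emph{generic}, that is, outside countably many proper analytic subsets.

\subsection{The twistor}

The following is the twistor of \cite{ABRR,JKOS,ESS,ESV}, up to conventions and a scalar factor. We include a proof which covers both cases.

\begin{prop}\label{twistor}
There is a unique family of power series $J_{VW}(u,\la)=\Gamma+(\text{terms of positive degree})$ in $z$ such that
\begin{equation}\label{ABRR}
\varphi_1(RJ)=J\bO .
\end{equation}
It has the following properties.
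\begin{itemize}
\item[(i)] $J$ is invertible and meromorphic in $(u,\la,\eta,\tau)$, for $q$ outside a finite set depending on $V,W$.
\item[(ii)] $J$ preserves $M\otimes W$ and $V\otimes M$ for submodules $M$. On a subquotient in $\cK$ it induces the twistor of that subquotient times a scalar function of $u$. The scalar is $1$ if the subquotient contains the top.
\item[(iii)] Put $\chi_j=\ee((\la,\al_j))$ for $j\in I$, and $\chi_0=p\,\ee(-(\la,\theta))$ where $\theta=\delta-\al_0$. Then $J\to\Gamma$ when all the $\chi$'s tend to $0$.
\item[(iv)] $F(u,\la)=J(u,\la+\frac\eta2(h^{(1)}+h^{(2)}))$ satisfies
\begin{equation}\label{cocycle}
F_{12,3}(\la)F_{12}(\la+\eta h^{(3)})=F_{1,23}(\la)F_{23}(\la).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
In degree $0$, \eqref{ABRR} is \eqref{X}. The $r$-th power of the map $Y\mapsto\varphi_1(\Omega Y)\bO^{-1}$ multiplies an entry of $z^nY$ by $p^{rn}\ee(r(\la,\nu))$ times a power of $q$. In positive degree this factor is not $1$. So \eqref{ABRR} determines $J$ recursively, and this gives (ii) and $\varphi_1\varphi_2J=J$.

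Iterating \eqref{ABRR} $r$ times gives an equation $J(z)=\mathsf M(z)J(p^rz)$, where the linear map $\mathsf M(z)$ is rational in $z$ and regular at $0$. Since $|p|<1$, the series converges near $z=0$, locally uniformly in the parameters, and the equation continues it meromorphically. Its constant term is triangular with diagonal $\Gamma$. This proves (i).

For small $\chi$, iteration also gives $J=\prod_{k\ge1}(1+Y_k)\cdot\Gamma$. Here $Y_k$ is $\varphi_1^k(\Omega^{-1}R-1)$ conjugated by diagonal matrices of norm at most $C^k$. Hence $\|Y_k\|\le(C'\max|\chi_j|)^k$, and (iii) follows.

It remains to prove (iv), which says that
\[
Y=J_{1,23}J_{23}(\la-\tfrac\eta2h^{(1)})\quad\text{and}\quad Y'=J_{12,3}J_{12}(\la+\tfrac\eta2h^{(3)})
\]
are equal. We use three times that a solution of an equation of type \eqref{ABRR} is determined by its part of degree $0$.

Put $G=\varphi_1(R_{13}J_{21,3})$. Equation \eqref{ABRR} for $J_{21,3}$ gives $\varphi_2(R_{23}G)=J_{21,3}\bO_{12,3}$, and therefore $\varphi_1\varphi_2(R_{13}R_{23}G)=G\bO_{12,3}$. Comparing the parts of degree $0$, we get $G=J_{12,3}\bO_{13}$. Since $R_{12}J_{12,3}=J_{21,3}R_{12}$, it follows that
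\[
\varphi_1(R_{13}R_{12}Y')=J_{12,3}\bO_{13}\,\varphi_1\bigl(R_{12}J_{12}(\la+\tfrac\eta2h^{(3)})\bigr)=Y'\bO_{12}\bO_{13}.
\]
By \eqref{ABRR} for $J_{1,23}$, the element $Y$ satisfies the same equation. So it suffices to compare the parts of degree $0$ in the first factor.

Let $G'$ be this part of $J_{12,3}$. It solves $\varphi_1\varphi_2(\Omega_{13}R_{23}G')=G'\bO_{12,3}$ with leading term $\Gamma_{13}\Gamma_{23}$. So does $\Gamma_{12}\Gamma_{13}J_{23}(\la-\frac\eta2h^{(1)})\Gamma_{12}^{-1}$. This follows from \eqref{X} and \eqref{ABRR}, because $R_{23}$ commutes with $\Gamma_{12}\Gamma_{13}$, and conjugation by $\bO_{13}$ and by $\bO_{12}^{-1}$ agree on operators of weight zero in the factors $2,3$. Hence $G'\Gamma_{12}=\Gamma_{12}\Gamma_{13}J_{23}(\la-\frac\eta2h^{(1)})$, as required.
\end{proof}

\subsection{The $R$-matrices}

\begin{dfn}
For $V,W\in\cK$ we set $\bR_{VW}(u,\la)=F_{21}^{-1}R_{12}F_{12}$. We write $\bR_{ij}$ when $V=V_i$ and $W=V_j$, and $\bR^{\tw}$ or $\bR^{\un}$ to indicate the case.
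\end{dfn}

In the case $\tw$, which includes all untwisted algebras when $r=1$, these are the normalized $R$-matrices of the face type algebra $\mathcal B_{q,\la}$ of \cite{JKOS}.

Let $E(\la,\mu)=(\la,\mu)+\frac\eta2(\mu,\mu)$. To a matrix entry from the projected weights $(\mu,\nu)$ to $(\mu',\nu')$ in $V\otimes W$ we attach the linear function of $(\la,\eta)$
\begin{equation}\label{m}
m=E(\la+\eta\nu,\mu)-E(\la,\mu')-\eta(\vp_V,\vp_W).
\end{equation}
We write $f(m)\circ Y$ for the matrix obtained by multiplying each entry of $Y$ by $f(m)$.

\begin{prop}
We have $\bR_{21}\bR_{12}=1$ and
\begin{gather}
\bR_{12}(\la)\bR_{13}(\la+\eta h^{(2)})\bR_{23}(\la)=\bR_{23}(\la+\eta h^{(1)})\bR_{13}(\la)\bR_{12}(\la+\eta h^{(3)}),\label{DYBE}\\
\bR_{13}(\la+\eta h^{(2)})\bR_{23}(\la)=F_{12}(\la)^{-1}\bR_{12,3}(\la)F_{12}(\la+\eta h^{(3)}),\label{fus1}\\
\bR_{13}(\la)\bR_{12}(\la+\eta h^{(3)})=F_{23}(\la+\eta h^{(1)})^{-1}\bR_{1,23}(\la)F_{23}(\la),\label{fus2}\\
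\bR_{\sigma V,W}(u+\tau,\la)=\ee(m)\circ\bR_{VW}(u,\la).\label{qp}
\end{gather}
\end{prop}

\begin{proof}
Conjugation by either side of \eqref{cocycle} turns the exchange of the first two factors by $R$ into their exchange by $\bR(\la+\eta h^{(3)})$. It turns the exchange of the last two into their exchange by $\bR(\la)$. This gives \eqref{DYBE}--\eqref{fus2}.

From \eqref{ABRR} and $\varphi_1\varphi_2J=J$ we get $\varphi_1J_{21}=R_{21}J_{21}\bO^{-1}$. Hence
\[
\varphi_1(J_{21}^{-1}RJ)=\bO\,J_{21}^{-1}RJ\,\bO .
\]
After the shift of $\la$ in the definition of $F$, this is \eqref{qp}.
\end{proof}

\section{Elliptic Systems}

\subsection{Definition}

In this section $\La\subset\C$ is any lattice, $\La'\subset\La$ is a sublattice of index $r$, and $\eta$ has infinite order modulo $\La$. Let $H:\La\to\C$ be an additive map with
\begin{equation}\label{Leg}
H(\om_2)\om_1-H(\om_1)\om_2=2\pi\sqrt{-1}
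\end{equation}
for a basis with $\mathrm{Im}(\om_2/\om_1)>0$. We shall use the following form of Liouville's theorem.
\begin{itemize}
\item[(L)] If $f$ is entire, $f(u+\om)=e^{H(\om)x}f(u)$ for all $\om\in\La'$, and $rx\notin\La'$, then $f=0$.
\end{itemize}
Indeed, a nonzero $f$ has no zeros, so it is an exponential, and \eqref{Leg} then gives $rx\in\La'$.

Put $\La_i=\La$ if $r_i=1$, and $\La_i=\La'$ otherwise. Let $\vartheta_i$ be an odd entire function with simple zeros exactly on $\La_i$ such that
\[
\vartheta_i(u+\om)=\pm e^{-H(\om)(u+\om/2)/r_i}\,\vartheta_i(u)\qquad(\om\in\La_i).
\]
It is unique up to a constant. Set $\la_i=r_i\bigl((\la,\al_i)+\eta(\vp_i,\al_i)-\frac\eta2(\al_i,\al_i)\bigr)$.

Consider finite dimensional spaces $V_i$ $(i\in I)$ graded by weights in $\vp_i-Q_+$. Assume that the part of depth $0$ is a line $\C v_i$, and that the part of depth of height $1$ is a line $\C w_i$ of depth $\al_i$. Let $\bR_{ij}(u,\la)\in\End(V_i\otimes V_j)$ be meromorphic and preserve the total weight. We name the entries
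\begin{gather*}
\bar\sfb_{ij}=\langle w_iv_j|\bR_{ij}|w_iv_j\rangle,\qquad \sfb_{ij}=\langle v_iw_j|\bR_{ij}|v_iw_j\rangle,\\
\sfc_i=\langle v_iw_i|\bR_{ii}|w_iv_i\rangle,\qquad \bar\sfc_i=\langle w_iv_i|\bR_{ii}|v_iw_i\rangle .
\end{gather*}
By \eqref{m}, $m=-(\la_i+\eta_i)/r_i$ for $\sfc_i$, and $m=(\la_i-\eta_i)/r_i$ for $\bar\sfc_i$.

Let $W$ be $V_k$ or $V_k(u)\otimes V_l$. Define $L_i(t,\la)\in\End(V_i\otimes W)$ to be
\[
\bR_{ik}(t,\la)\qquad\text{or}\qquad\bR_{il}(t,\la)_{02}\,\bR_{ik}(t-u,\la+\eta h^{(2)})_{01},
\]
respectively. Let $\F$ be the field of meromorphic functions of $\la$, and also of $u$ in the second case. For $a,b\in\{v_i,w_i\}$ define difference operators on $\F\otimes W$ by
\[
(L_{ab}(t)f)(\la+\eta\wt a)=\langle a|L_i(t,\la)|b\rangle f(\la),
\]
and put $A_i=L_{v_iv_i}$, $B_i=L_{v_iw_i}$, $C_i=L_{w_iv_i}$, $D_i=L_{w_iw_i}$. Let $h$ and $\beta$ denote the weight and the depth in $W$. Identify $\La/\La'$ with $\Z/r$. For a node $\sigma^ni\notin I$ with $i\in I$, set
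\begin{equation}\label{Aom}
A_{\sigma^ni}(t)=e^{H(\om)\eta(\vp_i,\beta)}A_i(t+\om),\qquad\om\in\La\ \text{of class } n .
\end{equation}
By (S2) below, this does not depend on the choice of $\om$. Let $\rho_i^W(t)$ be the product of $\vartheta_i(t-a+\eta_i/2)/\vartheta_i(t-a-\eta_i/2)$ over the factors of $W$ of the form $V_i(a)$.

A subspace is \emph{stable} under $B_i$ if it is preserved by $B_i(t)$ for generic $t\in\C$, and likewise for the other operators. Let $N(W)$ be the smallest $\F$-subspace which contains the top and is stable under all $B_i$. Let $N'(W)$ be the largest $\F$-subspace with zero top component which is stable under all $C_i$. Both are graded.

\begin{dfn}\label{system}
The family $(\bR_{ij})$ is an \emph{elliptic system} for $(\La',\La,H,\eta)$ if the following hold for all $W$ as above.
\begin{itemize}
\item[(S1)] $\bR_{ij}$ fixes $v_i\otimes v_j$, $\bR_{21}\bR_{12}=1$, and \eqref{DYBE} holds.
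\item[(S2)] $\bR_{ij}(u+\om,\la)=e^{H(\om)m}\circ\bR_{ij}(u,\la)$ for $\om\in\La'$.
\item[(S3)] $\displaystyle \sfc_i=\frac{\vartheta_i(u+\la_i)\vartheta_i(-\eta_i)}{\vartheta_i(u-\eta_i)\vartheta_i(\la_i)}$, and $\bar\sfc_i$ is the same with $-\la_i$ in place of $\la_i$.
\item[(S4)] The block of $\bR_{ii}$ of depth $\al_i$ is regular at $u=-\eta_i$. There it kills a vector $\xi_i=n_i(\la)v_i\otimes w_i+n_i'(\la)w_i\otimes v_i$, with $n_i\ne0$ and independent of $W$, such that
\begin{multline}\label{det}
A_i(t-\tfrac{\eta_i}2)D_i(t+\tfrac{\eta_i}2)\,n_i(\la+\eta h)+B_i(t-\tfrac{\eta_i}2)C_i(t+\tfrac{\eta_i}2)\,n'_i(\la+\eta h)\\
=\rho^W_i(t)\prod_{(j,s)\in\cN_i}A_j(t+s\eta)\cdot n_i(\la).
\end{multline}
\item[(S5)] $A_i(t)$ is invertible for generic $t$, $N(W)=\F\otimes W$, and $N'(W)=0$.
\end{itemize}
\end{dfn}

The product in \eqref{det} does not depend on the identification of $\La/\La'$ with $\Z/r$. Indeed, for $r=3$ the nodes outside $I$ occur in it only as part of a full orbit.

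\subsection{Transformations}

A \emph{gauge transformation} by invertible weight preserving meromorphic matrices $G_i(\la)$ with $G_iv_i=v_i$ replaces $\bR_{ij}$ by
\[
G_j(\la+\eta h^{(1)})_2^{-1}\,G_i(\la)_1^{-1}\ \bR_{ij}\ G_i(\la+\eta h^{(2)})_1\,G_j(\la)_2 .
\]
It takes elliptic systems to elliptic systems. So does a simultaneous rescaling of $u,\la,\eta$ and the lattices, with $H$ rescaled inversely.

\begin{lem}\label{gauss}
If $\bR$ is an elliptic system for $H$ and $\zeta\in\C$, then $e^{\zeta um}\circ\bR$ is an elliptic system for $\om\mapsto H(\om)+\zeta\om$.
\end{lem}

\begin{proof}
For a factor $a$ of weight $\mu$ in an ordered tensor product put $E_a=E(\la+\eta\nu,\mu)$, where $\nu$ is the total weight to its right. We regard $\bR_{12}$ as taking the order $(1,2)$ to $(2,1)$. Since $E(\la+\eta\nu,\mu)+E(\la,\nu)=E(\la,\mu+\nu)$, the sum $E_1+E_2$ is conserved. So our operation is conjugation by $\exp(\zeta\sum u_aE_a)$, followed by multiplication by the scalar $e^{-\zeta u\eta(\vp_i,\vp_j)}$. This gives (S1) and (S5), and (S2) is clear.

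The function $\vartheta_i$ is replaced by $e^{-\zeta u^2/2r_i}\vartheta_i$, which gives (S3). For (S4), replace $\xi_i$ by $e^{\zeta\eta_i(E_1-E_2)/2}\xi_i$. The numbers $s$ in $\cN_i$ sum to zero for each $j$, and the corresponding projected fundamental weights sum to $2\vp_i-\al_i$. Hence, apart from the change of $n_i(\la)$, both sides of \eqref{det} are multiplied by
\[
\exp\bigl(-\zeta t\eta\,\{(\al_i,\vp_W)+(2\vp_i-\al_i,\beta)\}\bigr).
\]
If $W=V_k(u)\otimes V_l$, both sides are in addition conjugated by $e^{\zeta uE_1}$, where $E_1$ refers to the factor $V_k$, and multiplied by $e^{2\zeta u\eta(\vp_i,\vp_k)}$.
\end{proof}

A system is \emph{normalized} if one can take $n_i=1$. The gauge transformation $w_i\mapsto n_iw_i$ normalizes any system. In a normalized system, \eqref{det} applied to $v_k$ gives
\[
\bar\sfb_{ii}=\vartheta_i(u)/\vartheta_i(u-\eta_i),\qquad\bar\sfb_{ik}=1\quad(k\neq i).
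\]
Then $\bR_{21}\bR_{12}=1$ determines $\sfb_{ik}$, and the kernel condition determines $n'_i$. \emph{So all normalized systems for the same data have the same entries $\sfb,\bar\sfb,\sfc,\bar\sfc$ and the same relation \eqref{det}.}

The entries of \eqref{DYBE} of depth at most one in the first two factors give
\begin{equation}\label{rel}
\begin{aligned}
A_j(t)B_i(s)\,\bar\sfb&=B_i(s)A_j(t)-\delta_{ij}B_i(t)A_i(s)\,\sfc,\\
\bar\sfb\,C_i(s)A_j(t)&=A_j(t)C_i(s)-\delta_{ij}\,\bar\sfc\,A_i(s)C_i(t),\\
\bar\sfb\,C_i(s)B_j(t)&=B_j(t)C_i(s)\,\sfb+\delta_{ij}\bigl(A_i(t)D_i(s)\,\bar\sfc-\bar\sfc\,A_i(s)D_i(t)\bigr).
\end{aligned}
\end{equation}
The coefficients are entries of $\bR_{ij}(s-t,\cdot)$ at shifted values of $\la$. They are scalars on each weight space, and $\bar\sfb\neq0$.

\begin{lem}\label{stable}
Suppose that operators on a finite dimensional graded space satisfy \eqref{det} and \eqref{rel}, with $A_i$ invertible. Let $v$ be a weight vector with $A_iv=v$ and $C_iv=0$. Then the span of the vectors $B_{i_1}(t_1)\cdots B_{i_n}(t_n)v$ is stable under all $A_i,C_i,D_i$.
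\end{lem}

\begin{proof}
Let $N_n$ be the span of the words of length $n$. The first relation in \eqref{rel} gives $A_iN_n\subset N_n$ by induction, hence $A_iN_n=N_n$. Suppose that $C_iN_n\subset N_{n-1}$ for all $i$; this is true for $n=0$. Then \eqref{det} gives $D_iN_n\subset N_n$, and the third relation gives $C_iN_{n+1}\subset N_n$.
\end{proof}

The same argument, using the second relation, shows that the span of the covectors $v^*C_{i_1}(t_1)\cdots C_{i_n}(t_n)$ is stable under $A_i,B_i,D_i$, where $v^*$ is the top covector.

\subsection{Uniqueness}

\begin{thm}\label{unique}
Any two elliptic systems for the same data $(\La',\La,H,\eta)$ are gauge equivalent. If both are normalized, the gauge transformation can be chosen to fix $v_i$ and $w_i$.
\end{thm}

\begin{proof}
We may assume that both systems $\bR,\bR'$ are normalized.

\smallskip
\emph{Step 1: an intertwiner.} Let $W,W'$ be corresponding spaces of the two systems. The relations \eqref{det} and \eqref{rel} are the same for both, so Lemma \ref{stable} applies to $W\oplus W'$ and the vector $(v_W,v_{W'})$. Let $N$ be the resulting span. By (S5) it projects onto each summand. Its intersection with each summand is stable under the $C_i$ and has no top component, so it is zero by (S5). Hence $N$ is the graph of an isomorphism which preserves the top and intertwines $A_i,B_i,C_i,D_i$. By (S5) this isomorphism is unique.

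For $W=V_k$ it also preserves $w_k$, since $B_k(t)v_k$ is the same nonzero multiple of $w_k$ in both systems. We apply these isomorphisms as a gauge transformation. From now on $V_k=V_k'$, and the operators $A_i,B_i,C_i,D_i$ on $V_k$ are the same for both systems.

For $W=V_k(u)\otimes V_l$ we obtain a matrix $g(u,\la)\in\End W$. We shall show that $g=1$.

\smallskip
\emph{Step 2: leading terms.} Say that an operator on $W$ has \emph{order} $n$ if it increases the height of the depth in $V_k$ by $n$. Write $g=\sum g_n$ accordingly. The operators $A_i,B_i,C_i$ on $W$ are sums over an intermediate basis vector of $V_i$, and their terms of highest order come from $v_i$. Suppressing the shifts of $\la$, these terms are
\[
\mathcal A_i=A_i(t-u)\otimes A_i(t),\qquad \mathcal B_i=B_i(t-u)\otimes A_i(t),\qquad \mathcal C_i=A_i(t-u)\otimes C_i(t),
\]
of orders $0$, $1$, $0$. They are the same for both systems.

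Let $\Phi$ be a weight preserving matrix of order $n$. Its \emph{corner} is the block from $v_k\otimes V_l$ to $V_k\otimes v_l$. The corner vanishes if $n<0$, and it is the top entry if $n=0$. We claim:
\begin{itemize}
\item[$(*)$] If $\Phi$ commutes with all $\mathcal B_i,\mathcal C_i$ and has zero corner, then $\Phi=0$.
\end{itemize}
Suppose that $\Phi(v_k\otimes y)\ne0$. Since $A_i$ is invertible and $N'(V_l)=0$, some product of the $\mathcal C_i(t)$ takes this vector to one with a nonzero component in $V_k\otimes v_l$. As the $\mathcal C_i$ preserve $v_k\otimes V_l$, this contradicts the vanishing of the corner. So $\Phi$ kills $v_k\otimes V_l$. Since $A_i$ is invertible and $N(V_k)=\F\otimes V_k$, this subspace generates $W$ under the $\mathcal B_i$. This proves $(*)$.

\smallskip
\emph{Step 3: triangularity.} Let $n$ be maximal with $g_n\neq0$. Then $g_n$ commutes with $\mathcal A_i,\mathcal B_i,\mathcal C_i$. Suppose that $n>0$. Let $\Psi$ be the part of its corner which maps depth $\beta\neq0$ in $V_l$ to depth $\beta$ in $V_k$. Commutation with $\mathcal A_i$ reads
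\[
\Psi(\la+\eta\vp_i)\,\langle v_i|\bR_{il}(t,\la)|v_i\rangle=\langle v_i|\bR_{ik}(t-u,\la+\eta\vp_l)|v_i\rangle\,\Psi(\la).
\]
For generic $(u,\la)$ the two sides have no common pole in $t$, so they are entire. By (S2) they have the multiplier $e^{-H(\om)\eta(\vp_i,\beta)}$. Choose $i$ with $(\vp_i,\beta)\ne0$. Then (L) shows that both sides vanish, so $\Psi=0$. By $(*)$ we get $g_n=0$, a contradiction.

Thus $n=0$. Applying $(*)$ to $g_0-1$ gives $g_0=1$.

\smallskip
\emph{Step 4: absence of poles.} Suppose that $g=1+g_{-n}+(\text{lower orders})$ with $n>0$ and $g_{-n}\ne0$. The intertwining relations give
\[
[g_{-n},\mathcal B_i]=(B_i'-B_i)_{1-n},\qquad[g_{-n},\mathcal C_i]=(C_i'-C_i)_{-n}.
\]
Restrict $\la$ to $\la_0+\eta P$ with $\la_0$ generic, so that the rank conditions (S5) for $V_k$ and $V_l$ hold at every point. Fix $u_0\in\C$. For $t$ outside a countable set, the operators $A_i,B_i,C_i$ of both systems are regular at $u=u_0$ for all these $\la$, and the operators $A_i(t-u_0)$ on $V_k$ and $A_i(t)$ on $V_l$ are invertible.

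Hence the polar part of $g_{-n}$ at $u_0$ commutes with $\mathcal B_i$ and $\mathcal C_i$. The proof of $(*)$ applies to polar parts: use the leading Laurent coefficient in its first half, and Nakayama's lemma in its second half. The corner vanishes because the order is negative. So $g_{-n}$ has no pole at $u_0$, and it is entire in $u$.

By (S2), replacing $u$ by $u+\om$ with $\om\in\La'$ conjugates the operators of both systems by $\mathsf M=e^{-H(\om)E(\la+\eta h^{(2)},h^{(1)})}$, up to a common scalar. By the uniqueness of $g$ we get $g(u+\om)=\mathsf Mg(u)\mathsf M^{-1}$. An entry of $g_{-n}$ changes the weight of $V_k$ from $\mu$ to some $\mu'\ne\mu$. So its multiplier is $e^{H(\om)x}$ with $x=(\la,\mu-\mu')+\text{const}$. For generic $\la_0$, (L) gives $g_{-n}=0$, a contradiction. Hence $g=1$.

\smallskip
\emph{Step 5.} The operators $B_i$ of the two systems now agree on $V_k(u)\otimes V_l$, and likewise on $V_l\otimes V_k(u)$. By \eqref{DYBE}, each of $\bR_{kl}(u)$ and $\bR'_{kl}(u)$, followed by the flip, intertwines these operators and preserves the top. By (S5) they are equal.
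\end{proof}

\section{The Elliptic Systems Associated with $U$}

We return to the setting of Section 2, with $H(1)=0$ and $H(\tau)=2\pi\sqrt{-1}$. We have $\La_i=\Z\pi_i+\Z\tau_i$, where $(\pi_i,\tau_i)=(r_i,\tau)$ in the case $\tw$ and $(\pi_i,\tau_i)=(1,r_i\tau)$ in the case $\un$.

\begin{thm}\label{issystem}
For generic $(\eta,\tau)$, the matrices $\bR_{ij}$ $(i,j\in I)$ form an elliptic system for $(\La',\La,H,\eta)$ in both cases.
\end{thm}

Property (S1) was shown in Section 2. Property (S2) follows from \eqref{qp} and from the fact that $\bR$ depends on $u$ through $z$. We verify the others in turn.

\subsection{The blocks of depth one}

We prove (S3). Consider the block spanned by $v_i\otimes w_i$ and $w_i\otimes v_i$. By Lemma \ref{block}, the block of $R_{\sigma^kV_i,V_i}$ is the matrix \eqref{six} if $\sigma^kV_i\cong V_i$, and the identity otherwise. So the block of $\bR_{ii}$ has period $\pi_i$, and by \eqref{qp} it satisfies (S2) for all $\om\in\La_i$.

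By \eqref{ABRR}, the block of $J(u)$ is regular and invertible unless $u+k\tau_i\equiv\pm\eta_i\bmod\pi_i$ for some $k\ge1$. Hence the block of $\bR_{ii}$ is regular outside $\pm\eta_i+\La_i$. At $u=\pm\eta_i$ both twistors are regular and invertible. So the block is regular at $-\eta_i$ and has a simple pole at $\eta_i$.

At $u=0$ the block of $R$ is the flip, hence so is the block of $\bR_{ii}$. Thus $\sfc_i\,\vartheta_i(u-\eta_i)/\vartheta_i(u+\la_i)$ is an elliptic function with at most one simple pole. It is therefore constant, and its value is fixed by $\sfc_i(0)=1$. The same applies to $\bar\sfc_i$.

\subsection{The quantum determinant}

We prove (S4). By \eqref{fus2} we may replace $L_i$ by $\bR_{V_i,W}$, with $W$ regarded as a $U$-module.

Let $Z=V_i(-\eta_i/2)\otimes V_i(\eta_i/2)$, and let $\xi$ span the kernel of the matrix \eqref{six} at $u=-\eta_i$. The blocks of $R$ of depth $0$ and $\al_i$ are regular there, and they intertwine the action of $U$ between these weight spaces. Hence $M=U\xi$ does not contain the top of $Z$, and its part of depth $\al_i$ is $\C\xi$. So $M\in\cK$, with top $\xi$.

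The weight of $\xi$ has multiplicity $2$ in $Z$, and it occurs in the top composition factor of $Z$. By (U3), $M$ and $T_i=\bigotimes_{\cN_i}V_j(s\eta)$ therefore have the same top composition factor. By Proposition \ref{twistor}(ii), the top entries $\langle v_M|\bR_{MW}|v_M\rangle$ and $\langle v_{T_i}|\bR_{T_iW}|v_{T_i}\rangle$ coincide. By \eqref{fus1}, the latter gives the operator $\prod A_j(t+s\eta)$. For $j\notin I$ this operator $A_j$ agrees with \eqref{Aom}: by definition in the case $\tw$, and by \eqref{qp} in the case $\un$.

Put $\xi_i(\la)=F_{V_iV_i}(-\eta_i,\la)^{-1}\xi$. It is killed by $\bR_{ii}(-\eta_i,\la)$, and $n_i\ne0$ because $\sfc_i(-\eta_i)\ne0$. Now \eqref{fus1} and Proposition \ref{twistor}(ii) give \eqref{det}, with $\rho_i^W(t)$ replaced by the eigenvalue of $\bR_{ZW}(t)$ on $\xi\otimes v_W$.

We compute this eigenvalue. Taking the component $v_i\otimes w_i\otimes v_l$ and using Lemma \ref{block}, we find that $R_{Z,V_l}(t)$ acts on $\xi\otimes v_l$ by $1$ if $l\neq i$. If $l=i$, it acts by
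\[
\rho(t)=\frac{\sin\bigl(\pi(t+\eta_i/2)/\pi_i\bigr)}{\sin\bigl(\pi(t-\eta_i/2)/\pi_i\bigr)}.
\]
On the line $\xi\otimes v_W$, equation \eqref{ABRR} is a scalar equation, solved by an infinite product. The contributions of $\Gamma$ to $F_{12}$ and $F_{21}$ cancel, because $X(\tilde\al_i,\tilde\vp_l)=X(\tilde\vp_l,\tilde\al_i)$ for $i,l\in I$. So each factor $V_i(a)$ of $W$ contributes
\[
\rho(t-a)\prod_{n\ge1}\rho(t-a+n\tau_i)\rho(t-a-n\tau_i)=\frac{\vartheta_i(t-a+\eta_i/2)}{\vartheta_i(t-a-\eta_i/2)},
\]
and the other factors contribute $1$. This proves (S4).

\subsection{Irreducibility}

For any $W\in\cK$, define $A_i,B_i,C_i,D_i$, $N(W)$ and $N'(W)$ using $L_i=\bR_{V_i,W}$. Property (S5) follows from the next lemma, from \eqref{fus2}, and from the simplicity statements in (U1).

\begin{lem}\label{irr}
Let $W_0$ be the largest submodule of $W$ with zero top component. For generic $(\eta,\tau)$, the $A_i(t)$ are invertible, $N(W)=\F\otimes Uv_W$, and $N'(W)=\F\otimes W_0$.
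\end{lem}

\begin{proof}
By Proposition \ref{twistor}(ii) we have $N(W)\subset\F\otimes Uv_W$ and $N'(W)\supset\F\otimes W_0$. What remains are lower bounds for ranks of meromorphic matrices. In the case $\un$ we may use all $i\in\tilde I$: by \eqref{qp}, the additional operators are the old ones at shifted $t$, up to scalars on weight spaces. By Proposition \ref{twistor}(iii), it is enough to prove the bounds for the operators defined by the trigonometric matrices $R_{V_i,W}$, with no shift of $\la$.

For these operators, $A_i$ is invertible at $z=0$. The relations \eqref{rel} hold. A relation of the form \eqref{det} holds by the argument of Section 4.2 with $F=1$. By Lemma \ref{stable} and its dual, $N$ and $N'$ are stable under all $A_i,B_i,C_i$. So it suffices to show that a subspace $M\subset W$ which is graded by the weights of $U$ and stable under these operators is a submodule.

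Up to diagonal factors, $B_i$ is $f_i$ at $z=0$ and $C_i$ is $e_i$ at $z=\infty$. Hence $M$ is stable under the finite type subalgebra $U_0$. Let $V^0=U_0v_i$, a direct summand of $V_i$ over $U_0$. Then $R$ followed by the flip induces a $U_0$-linear map
\[
V^0\otimes M\longrightarrow(W/M)\otimes V^0 .
\]
The image of $v_i\otimes M$ is stable under the $e_j$ $(j\neq0)$. It has no component along $v_i$, because $A_iM\subset M$. So this image is zero. As $v_i\otimes M$ generates $V^0\otimes M$, the map is zero. Thus $M$ is stable under $\langle a|R(t)|b\rangle$ for all $a,b\in V^0$.

In the coefficient of $z$ in $R$, the part which changes the weight of $V_i$ by $-\theta$ is a nonzero multiple of $\Omega\,(e_0\otimes f_0)$. By (U1) we can choose $i$ such that an element of $U^+$ of weight $\delta$ has a nonzero eigenvalue on $v_i$. Each monomial of this element contains $e_0$ exactly once. So $\langle a|e_0|b\rangle\ne0$ for some $a,b\in V^0$, and therefore $f_0M\subset M$. The expansion at $z=\infty$ gives $e_0M\subset M$ in the same way.
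\end{proof}

This completes the proof of Theorem \ref{issystem}.

\section{Modular Duality}

\subsection{The duality theorem}

We write $x=(u,\la,\eta)$ and $\bR^*(x;\tau)$, where $*\in\{\tw,\un\}$.

\begin{thm}\label{main}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$, and let $(*,*')$ be
\[
(\tw,\un)\ \text{if}\ r|d,\qquad(\un,\tw)\ \text{if}\ r|a,\qquad(\tw,\tw)\ \text{if}\ r|b,\qquad(\un,\un)\ \text{if}\ r|c .
\]
For generic $(\eta,\tau)$, the family $\bR^*_{ij}(x;\tau)$ $(i,j\in I)$ is gauge equivalent to
\[
\ee\Bigl(\frac{c\,u\,m}{c\tau+d}\Bigr)\circ\bR^{*'}_{ij}\Bigl(\frac x{c\tau+d};\frac{a\tau+b}{c\tau+d}\Bigr).
\]
In particular, $\bR^{\tw}(x;\tau)$ is gauge equivalent to $\ee(um/\tau)\circ\bR^{\un}(x/\tau;-1/\tau)$.
\end{thm}

\begin{proof}
Put $\om_1=c\tau+d$ and $\om_2=a\tau+b$. By Theorem \ref{issystem} and rescaling, $\bR^{*'}(x/\om_1;\om_2/\om_1)$ is an elliptic system with parameter $\eta$ for the lattice $\Z\om_1+\Z\om_2=\La$. Its sublattice is $\Z r\om_1+\Z\om_2$ if $*'=\tw$, and $\Z\om_1+\Z r\om_2$ if $*'=\un$. The divisibility condition says exactly that this is the sublattice $\La'$ of the case $*$.

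Its map $H'$ is given by $H'(\om_1)=0$ and $H'(\om_2)=2\pi\sqrt{-1}/\om_1$. So $H(\om)=H'(\om)+2\pi\sqrt{-1}\,c\,\om/\om_1$. Now apply Lemma \ref{gauss} and Theorem \ref{unique}.
\end{proof}

Let $F^0(\la)$ be the constant term of $F$ in $z$; it does not depend on $\tau$. By \eqref{ABRR} we have $F\to F^0$ as $p\to0$. This identifies the critical limit.

\begin{cor}
Fix a generic $x$, and let $-1/\tau\to\sqrt{-1}\infty$ through generic values. After the transformation of Theorem \ref{main}, $\bR^{\tw}(\tau x;\tau)$ tends to the trigonometric dynamical $R$-matrix $(F^0_{21})^{-1}R(u)F^0_{12}$ of the untwisted algebra $U_q(\g^{(1)})$ with $q=\ee(\eta/2)$. The same holds with the two cases exchanged.
\end{cor}

\noindent{\it Remark.} For $r=1$ write $p=q^{2\ell}$, so that $\ell=\tau/\eta$ is the shifted level of the $q$-KZ equation. The parameters at the other cusp satisfy $q'=e^{\pi\sqrt{-1}/\ell}$ and $q=e^{-\pi\sqrt{-1}/\ell'}$. So the duality exchanges the level and the deformation parameter.

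\subsection{Simple modules}

Let $Y$ be a finite sequence of pairs $(j,n)\in\tilde I\times\Z$. In each case put $W(Y)=\bigotimes V_j(n\eta/2)$, and let $L(Y)$ be its top composition factor. These are all the simple modules whose Drinfeld polynomials have their roots in $q^{\Z}$ in the case $\un$, and in the corresponding folded set in the case $\tw$.

\begin{thm}\label{simple}
For generic $(\eta,\tau)$, the matrices
\[
\bR^{\tw}_{L(Y),L(Y')}(x;\tau)\qquad\text{and}\qquad\ee(um/\tau)\circ\bR^{\un}_{L(Y),L(Y')}(x/\tau;-1/\tau)
\]
agree up to constant factors and a gauge transformation by matrices $G_Y(\la)$, which need not fix the top.
\end{thm}

\begin{proof}
For generic $\tau$, the iterated twistor $F_Y$ of $W(Y)$ is regular and invertible at the spectral parameters $n\eta/2$, by \eqref{ABRR}. By \eqref{fus1} and \eqref{fus2}, these twistors conjugate $\bR_{W(Y),W(Y')}$ into the ordered product of the $R$-matrices of the factors.

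On the untwisted side, \eqref{qp} replaces a factor $\sigma^kV_i$ by $V_i(k/\tau)$. After rescaling by $\tau$, this is the factor $V_i(k)$ of the twisted side. As in the proof of Lemma \ref{gauss}, the exponential factors of the individual $R$-matrices combine into $\ee(um/\tau)$, a diagonal gauge transformation and a constant. So Theorem \ref{main} gives the assertion for $W(Y)$ and $W(Y')$ in place of $L(Y)$ and $L(Y')$.

The same argument shows that this gauge transformation intertwines the operators $B_i,C_i$ on $W(Y)$, up to scalars on weight spaces. So it preserves $N$ and $N'$. By Lemma \ref{irr}, $N/(N\cap N')=\F\otimes L(Y)$ on both sides. By Proposition \ref{twistor}(ii), the matrix induced on these subquotients is $\bR_{L(Y),L(Y')}$.
\end{proof}

\subsection{Jacobi forms}

Normalize the system by the vectors $\xi_i$ of Section 4.2. For each $k\in I$ choose a basis of $\F\otimes V_k$ consisting of vectors
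\begin{equation}\label{words}
B_{i_1}(n_1\eta)\cdots B_{i_s}(n_s\eta)\,v_k,\qquad n_1,\dots,n_s\in\Z .
\end{equation}
Such a basis exists by (S5), since a quasi-periodic function of $t$ which vanishes at infinitely many points of $\Z\eta$ is zero. By Theorem \ref{main}, the same words can be used in both cases. Let $\bS^*_{kl}(x;\tau)$ be the gauge transform of $\bR^*_{kl}$ to these bases.

\begin{thm}\label{jacobi}
Each entry of $\bS^*_{kl}$ is meromorphic on $(\C\times\h\times\C)\times\{\mathrm{Im}\,\tau>0\}$. There is a quadratic form $\sQ(x)$, depending only on the entry, such that for $\gamma,*,*'$ as in Theorem \ref{main} and $\epsilon\in4r(\Z\oplus P\oplus\Z)$,
\begin{gather}
\bS^*(x;\tau)=\ee\Bigl(\frac{c\,\sQ(x)}{c\tau+d}\Bigr)\circ\bS^{*'}\Bigl(\frac x{c\tau+d};\frac{a\tau+b}{c\tau+d}\Bigr),\label{J1}\\
\bS^*(x+\epsilon;\tau)=\bS^*(x;\tau),\label{J2}\\
\bS^*(x+\tau\epsilon;\tau)=\ee\Bigl(\frac{\sQ(x+\tau\epsilon)-\sQ(x)}\tau\Bigr)\circ\bS^*(x;\tau).\label{J3}
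\end{gather}
\end{thm}

\begin{proof}
By Theorem \ref{unique}, two normalized systems for the same data have the same entries in the bases \eqref{words}. These bases are compatible with rescaling.

The operation of Lemma \ref{gauss} multiplies the entries of $\bR$ by $e^{\zeta um}$. It multiplies $n_i$ by the exponential of $\zeta$ times a quadratic form in $(\la,\eta)$. After normalizing again, each vector \eqref{words} is multiplied by a factor of the same kind. So each entry of $\bS$ is multiplied by $e^{\zeta\sQ(x)}$, with $\sQ$ independent of $\zeta$, of the lattices and of the case. The proof of Theorem \ref{main} now gives \eqref{J1} for generic parameters, hence identically.

The quantities $z$, $q^{1/2}$, $\Omega$, $\bO$, $\Gamma$ and $\ee((\la+\eta\mu/2,\al_j))$ $(\mu\in P)$ are unchanged by $x\mapsto x+\epsilon$. This gives \eqref{J2}. Combining \eqref{J2} for the other case with \eqref{J1} for $\tau\mapsto-1/\tau$ gives \eqref{J3}.

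By Proposition \ref{twistor}(i), $\bS^*$ is meromorphic for $\eta$ outside a discrete set $\Sigma$ which does not depend on $\tau$. By \eqref{J3} it is also meromorphic where $\eta+4r\tau\notin\Sigma$. The remaining set has codimension $2$, so Levi's extension theorem applies.
\end{proof}

\appendix
\section{Finite Dimensional Modules of $U$}

We number the nodes so that $\delta=\al_0+\theta$ with $\theta$ in the finite root lattice. Let $U^\pm$ be generated by the $e_j$ and the $f_j$ respectively. We use
\[
\Delta e_j=e_j\otimes K_j+1\otimes e_j,\qquad \Delta f_j=f_j\otimes1+K_j^{-1}\otimes f_j .
\]
In the case $\un$, the automorphism $\sigma$ sends $e_j,f_j$ to $e_{\sigma j},f_{\sigma j}$ for $j\ne0$, and multiplies $e_0,f_0$ by a common sign. So it preserves the coproduct and the universal $R$-matrix. In this appendix $\al_i$ denotes a simple root of $U$. Put $\tilde d_i=r$ if we are in the case $\tw$ and $r_i=1$, and $\tilde d_i=1$ otherwise. We use the following known results, for $q$ generic.

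\begin{itemize}
\item[(U1)] \cite{Be,CP,CP2,He2,Ka} The module $V_i$ is the simple module whose $i$-th Drinfeld polynomial has degree one and root $1$, the others being trivial. It is defined over $\C(q^{1/2})$. The vectors $v_i$ and $w_i$ span their weight spaces, and all other weights are lower than that of $w_i$. The product $V_i(u)\otimes V_j$ is simple for generic $u$. If $\tilde d_i=r$, then $V_i(1)\cong V_i$.

There is $\mathsf x_i\in U^+$ of weight $\tilde d_i\delta-\al_i$ with $\mathsf x_iv_i=w_i$. If $\tilde d_i=1$, which holds for some $i$, there are elements of $U^\pm$ of weight $\pm\delta$ with a nonzero eigenvalue on $v_i$. Up to scalars and Cartan factors, these elements are the Drinfeld generators $x^-_{i,\tilde d_i}$ and $h_{i,\pm1}$.

\item[(U2)] \cite{CP,Da} The universal $R$-matrix is the Cartan factor times $1+\sum_j(q_j-q_j^{-1})e_j\otimes f_j+\cdots$, a sum of terms of weight zero in $U^+\otimes U^-$. It satisfies $R\Delta=\Delta^{op}R$, $(\Delta\otimes1)R=R_{13}R_{23}$ and $(1\otimes\Delta)R=R_{13}R_{12}$.

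\item[(U3)] \cite{Na,He1,He2} By the first equation of the $T$-system, $V_i(-\eta_i/2)\otimes V_i(\eta_i/2)$ has a composition factor isomorphic to the top composition factor of $\bigotimes_{(j,s)\in\cN_i}V_j(s\eta)$.
\end{itemize}

By generic simplicity, the normalized $R$-matrix of two fundamental modules is rational in $z$ and satisfies $R_{21}R_{12}=1$. By (U2) the same holds on $\cK$.

\begin{lem}\label{block}
For fundamental modules attached to different nodes $i,j$ of $U$, the matrix $R$ fixes $w_i\otimes v_j$ and $v_i\otimes w_j$. On $V_i\otimes V_i$, with $y=\ee(u/\pi_i)$ and $\kappa=\ee(\eta_i/2\pi_i)$, we have
\begin{equation}\label{six}
\begin{aligned}
R(w_i\otimes v_i)&=\frac{\kappa^{-1}(1-y)\,w_i\otimes v_i+(1-\kappa^{-2})\,v_i\otimes w_i}{1-\kappa^{-2}y},\\
R(v_i\otimes w_i)&=\frac{\kappa^{-1}(1-y)\,v_i\otimes w_i+y(1-\kappa^{-2})\,w_i\otimes v_i}{1-\kappa^{-2}y}.
\end{aligned}
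\end{equation}
The determinant of this block is $(\kappa^{-2}-y)/(1-\kappa^{-2}y)$.
\end{lem}

\begin{proof}
Apply $R\Delta=\Delta^{op}R$ to $f_i$ and $f_j$ acting on the top. This gives the first assertion, and one linear equation for the block of $V_i\otimes V_i$.

A term of $\Delta\mathsf x_i$ can act nontrivially on $v_i\otimes v_i$ only if one of its factors has weight $k\delta$ with $0\le k<\tilde d_i$. For $k>0$ such a factor kills $v_i$, because $V_i(1)\cong V_i$. Since $K_iv_i=\kappa v_i$, we get
\[
\Delta\mathsf x_i\,(v_i\otimes v_i)=y\kappa^{-1}w_i\otimes v_i+v_i\otimes w_i\quad\text{in }V_i(u)\otimes V_i .
\]
This gives a second linear equation, and the two equations give \eqref{six}.
\end{proof}

\end{document}
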